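\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Prop}[Theorem]{Proposition}
\newtheorem{Cor}[Theorem]{Corollary}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ad}{ad}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm i}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\fF}{\mathfrak F}
\newcommand{\av}[1]{\langle #1\rangle}

\title{Boundedness of non-integral operators\\ without $T(1)$ conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $L$ be a sectorial operator of order $2m$ on a space of homogeneous type of dimension $n$, with bounded holomorphic functional calculus, Davies--Gaffney estimates and $L^p$--$L^q$ estimates for some $p<2<q$. Frey and Kunstmann proved, using Poincar\'e inequalities, that a non-integral operator $T$ associated to $L$ is bounded on $L^2$ if and only if $T(1)\in BMO_L$ and $T^*(1)\in BMO_{L^*}$. We show that both $BMO$ conditions are superfluous. We also replace the Poincar\'e inequalities by a weaker compactness property, which every semigroup with Gaussian upper bounds has, and we admit off-diagonal decay of any order $\gamma>\frac n{2m}$. At the endpoint we find the exact logarithmic condition. An example shows that the compactness property cannot be omitted, even if $T(1)=T^*(1)=0$.
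\end{abstract}

\tableofcontents

\section{Introduction}

The $T(1)$-Theorem of David and Journ\'e \cite{DJ} reduces the $L^2$ boundedness of a Calder\'on--Zygmund operator to weak boundedness and the conditions $T(1),T^*(1)\in BMO$. Many operators built from a sectorial operator $L$ have no Calder\'on--Zygmund kernel. For these, Bernicot \cite{Ber} and Frey and Kunstmann \cite{FK} proved $T(1)$-Theorems in which the semigroup of $L$ takes the place of the classical approximations of the identity.

Let $X$ be a space of homogeneous type with doubling exponent $n$, let $L$ have order $2m$, and write $L_t=t^{2m}L$. In \cite{FK}, $T$ is called a \emph{non-integral operator} if, for suitable holomorphic functions $\psi_1,\psi_2$,
\begin{equation}\label{od}
\|T\psi_1(L_t)f\|_{L^2(B_2)}+\|T^*\psi_2(L_t^*)f\|_{L^2(B_2)}
\le C\Big(1+\frac{\dist(B_1,B_2)}t\Big)^{-2m\gamma}\|f\|_2
\end{equation}
for all balls $B_1,B_2$ of radius $t$ and all $f\in L^2(B_1)$. The standing assumptions on $L$ are (H1)--(H3) of Section \ref{s:L}. The main theorem of \cite{FK} asserts that $T$ is bounded on $L^2(X)$ under three further hypotheses:
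\begin{itemize}
\item $T(1)\in BMO_L(X)$ and $T^*(1)\in BMO_{L^*}(X)$;
\item Poincar\'e inequalities with square function bounds, called (P) and (P$^*$), hold for the semigroups of $L$ and $L^*$;
\item $\gamma>\frac{n+D+2}{2m}$, where $D\in[0,n]$ is a second doubling parameter.
\end{itemize}
The theorem in \cite{Ber} asks less of $T$ near the diagonal. It also needs a Poincar\'e inequality, as well as pointwise heat kernel bounds and conservation of constants.

We remove the first hypothesis and weaken the second to the following.
\begin{itemize}
\item[\textbf{(C)}] For every $\eps>0$ there is $N$ such that, for every ball $B$ and $r$ its radius, $\one_Be^{-L_r}$ lies within $\eps$, in operator norm on $L^2(X)$, of an operator of rank at most $N$.
\end{itemize}
This follows from (P) alone. It also follows from Gaussian upper bounds, with no regularity or conservation property. Our main result, Theorem \ref{main} below, contains the following statement.

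\begin{Theorem}\label{intro}
Let $L$ satisfy (H1)--(H3) and (C). Then every operator $T$ satisfying \eqref{od} for some $\gamma>\frac n{2m}$ is bounded on $L^2(X)$.
\end{Theorem}

In fact we allow the decay $\rho^{-n}\vartheta(\rho)$, where $\rho=1+\dist(B_1,B_2)/t$ and $\vartheta:[1,\infty)\to(0,\infty)$ is non-increasing with
\begin{equation}\label{dini}
\int_1^\infty\vartheta(\rho)\sqrt{\log\rho}\,\frac{d\rho}\rho<\infty .
\end{equation}
Theorem \ref{sharp} shows that \eqref{dini} is optimal among doubling $\vartheta$, already for the Laplacian. The same condition on the modulus of continuity of a kernel occurs in the classical $T(1)$-Theorem \cite{Fig,DYY,GH}, where Li \cite{Li} recently removed the logarithm. For non-integral operators it cannot be removed.

One would like to dispense with (C) as well, at least when the $T(1)$ conditions are kept. Theorem \ref{counter} shows that this is impossible: the theorem of \cite{FK} becomes false if (P) and (P$^*$) are deleted, even for a self-adjoint $L$ that conserves constants. We do not claim that (C) is necessary for each individual $L$.

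For the Laplacian, the redundancy of the $BMO$ conditions is close to Stein's formulation of the $T(1)$-Theorem by bump functions \cite[Ch.~VII]{Ste}. The difficulty for general $L$ is the absence of a Poincar\'e inequality. The principal part approximation of \cite{AKM,FK} replaces $e^{-L_t}f$ locally by a constant, and this is no longer possible. We replace it by a combination of boundedly many functions, chosen by nested stopping times. Compactness limits their number, in the spirit of the dimension bounds for harmonic functions in \cite{CM}. The closest result we know is the matrix weighted Carleson embedding theorem of Culiuc and Treil \cite{CT}. It concerns martingales of a fixed finite dimension and has a different proof.

Section 2 fixes notation. Section 3 states the assumptions on $L$ and discusses (C). Section 4 contains the main theorem, a second version of it and the two counterexamples. Two auxiliary lemmata are proved in Section 5. We write $a\lesssim b$ if $a\le Cb$ with $C$ independent of the functions, balls, cubes and scales involved.

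\section{Preliminaries}

\subsection{Spaces of homogeneous type}

Throughout, $(X,d)$ is a metric space and $\mu$ a Borel measure with $\mu(X)=\infty$. The volumes $V(x,r)=\mu(B(x,r))$ are positive and finite, and
\[
V(x,\lambda r)\le C\lambda^nV(x,r),\qquad\lambda\ge1 .
\]
Thus a ball of radius $\lambda r$ is covered by $\lesssim\lambda^n$ balls of radius $r$ with bounded overlap.

By \cite{Chr} there are $\delta\in(0,\frac12]$, lengths $\ell_k=\ell_0\delta^k$ and nested partitions $\cQ_k$, $k\in\mathbb Z$, of $X$ up to null sets, such that each \emph{cube} $Q\in\cQ_k$ has diameter at most $\ell(Q):=\ell_k$ and contains a ball $B(z_Q,c\ell_k)$. Cubes are labelled by their generation. The $i$-th ancestor of $Q$ is $Q^{(i)}$, and $Q\subseteq S$ means $S=Q^{(i)}$ for some $i\ge0$. We put $B_Q=B(z_Q,2\ell(Q))$, so that $B_Q\subseteq B_{Q^{(1)}}$.

A \emph{tree} with top $S$ is a finite set $\cS$ of cubes $Q\subseteq S$ which contains, with each $Q$, all cubes between $Q$ and $S$. We use Carleson's lemma in the following form. If $\alpha_Q,\beta_Q\ge0$ and $\sum_{Q\in\cS,\,Q\subseteq R}\alpha_Q\le\Lambda\mu(R)$ for all $R\in\cS$, then
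\begin{equation}\label{carl}
\sum_{Q\in\cS}\alpha_Q\beta_Q\le\Lambda\int\sup_{Q\in\cS}\beta_Q\one_Q\,d\mu .
\end{equation}

\subsection{Notation}

Let $\av f_{p,B}=(\mu(B)^{-1}\int_B|f|^p\,d\mu)^{1/p}$ and $\av f_B=\av f_{2,B}$. The uncentered maximal function $\cM_pf(x)=\sup_{B\ni x}\av f_{p,B}$ is bounded on $L^q$ for $q>p$. We also set
\[
[f]_{x,t}=\sup_{\rho\ge t}\frac t\rho\av f_{B(x,\rho)},\qquad [f]_Q=[f]_{z_Q,\ell(Q)} .
\]
By doubling, $[f]_{x,t}\approx[f]_{x',t'}$ if $d(x,x')\lesssim t\approx t'$, and
\begin{equation}\label{br}
[f]_{x,t}\lesssim(s/t)^{n/2}[f]_{x,s}\quad(t\le s),\qquad
\sum_{Q\in\cQ_k}\mu(Q)[f]_Q^2\lesssim\|f\|_2^2 .
\end{equation}
Operator norms without a subscript are taken on $L^2(X)$.

\subsection{Holomorphic functional calculus}

Let $L$ be injective and sectorial of angle $\omega<\frac\pi2$ on $L^2(X)$, with bounded $H^\infty$ calculus \cite{McI}. Fix $\sigma\in(\omega,\frac\pi2)$. Let $\Psi$ be the class of holomorphic functions on $\{|\arg z|<\sigma\}$ with $|\psi(z)|\lesssim\min(|z|,|z|^{-1})$. For $\psi\in\Psi$ one has the quadratic estimates
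\begin{equation}\label{quad}
\int_0^\infty\|\psi(L_t)f\|_2^2\frac{dt}t+\sum_k\|\psi(L_{\ell_k})f\|_2^2\lesssim\|f\|_2^2,
\qquad
\Big\|\sum_k\psi(L_{\ell_k})f_k\Big\|_2^2\lesssim\sum_k\|f_k\|_2^2 .
\end{equation}
Fix an integer $M\ge2$ with $2mM\ge\frac n2+1$, and put
\[
\phi(z)=e^{-z}\sum_{i<M}\frac{z^i}{i!},\qquad P_t=\phi(L_t),\qquad Z_t=L_t^Me^{-L_t}.
\]
Then $I-P_s=c\int_0^sZ_t\frac{dt}t$. We further write
\[
D_k=P_{\ell_k}-P_{\ell_{k-1}}=W_k\,\zeta(L_{\ell_k}),\qquad W_k=L_{\ell_k}e^{-L_{\ell_k}/2},
\]
where $\zeta(z)=z^{-1}e^{z/2}(\phi(z)-\phi(\delta^{-2m}z))$ belongs to $\Psi$.

\section{Off-diagonal estimates and local compactness}

\subsection{Assumptions on $L$}\label{s:L}

Let $m\ge1$. As in \cite{FK}, we assume the following.
\begin{itemize}
\item[\textbf{(H1)}] $L$ is injective, sectorial of angle $\omega<\frac\pi2$, and has a bounded $H^\infty$ calculus on $L^2(X)$.
\item[\textbf{(H2)}] For all open sets $E,F$ and all $t>0$,
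\[
\|\one_Fe^{-L_t}\one_E\|\le C\exp\big(-c(\dist(E,F)/t)^{2m/(2m-1)}\big).
\]
\item[\textbf{(H3)}] There is $q_0>2$ such that, for all balls $B$ and $r$ the radius of $B$,
\[
\|e^{-L_r}\one_B\|_{2\to q_0}+\|e^{-L_r^*}\one_B\|_{2\to q_0}\le C\mu(B)^{1/q_0-1/2}.
\]
\end{itemize}
In \cite{FK}, (H3) is stated with decay on annuli. Summing over the annuli gives our version. Conversely, interpolation with (H2) gives theirs for a smaller exponent.

\subsection{Off-diagonal estimates}

Fix $q\in(2,q_0)$ and let $p=q'$. Let $S_t=\pi(L_t)e^{-cL_t}$, with $\pi$ a polynomial and $c>0$. By analyticity, $S_t$ inherits the estimate (H2). Interpolating (H2) with (H3) gives $L^2$--$L^q$ bounds for the semigroup between balls of radius $t$, with decay of every order. Duality gives the corresponding $L^p$--$L^2$ bounds. Composing these, we obtain for every $K$ and every fixed $\lambda\geq 1$
\begin{equation}\label{pq}
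\av{S_tf}_{q,B(x,\lambda t)}\lesssim\sum_{i\ge0}2^{-iK}\av f_{p,B(x,2^it)}
\lesssim\min\big([f]_{x,t},\cM_pf(x)\big).
\end{equation}
The same holds for $L^*$.

A family $\{\Theta_t\}_{t>0}$ is said to have \emph{decay $\vartheta$} if, for all balls $B_1,B_2$ of radius $t$,
\[
\|\one_{B_2}\Theta_t\one_{B_1}\|\lesssim\rho^{-n}\vartheta(\rho),\qquad\rho=1+\dist(B_1,B_2)/t .
\]
Under \eqref{dini}, Schur's test shows that such a family is uniformly bounded on $L^2(X)$. The adjoint family has the same decay.

\subsection{Poincar\'e inequalities and condition (C)}

Condition (P) of \cite{FK} says that for each $h\in L^2(X)$ there are functions $g_t\ge0$ with $\int_0^\infty\|tg_t\|_2^2\frac{dt}t\lesssim\|h\|_2^2$, such that $u=e^{-L_t}h$ satisfies
\[
\Big\langle u-\mu(B)^{-1}\!\int_Bu\,d\mu\Big\rangle_{1,B}\le Cr\av{g_t}_{p_0,\lambda B}
\]
on each ball $B$ of radius $r$. Here $p_0<2$, $\lambda$ and $C$ are fixed. By \cite[Theorem 3.2]{HK} this implies
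\begin{equation}\label{hk}
|u(x)-u(y)|\lesssim d(x,y)\big(\cM_{p_0}g_t(x)+\cM_{p_0}g_t(y)\big)\quad\text{a.e.}
\end{equation}

\begin{Prop}\label{C}
Assume (H1) and (H2).
\begin{itemize}
\item[(i)] If $L$ satisfies (C), then so does $L^*$.
\item[(ii)] Condition (P) implies (C).
\item[(iii)] If $e^{-L_t}$ has a kernel bounded by $CV(x,t)^{-1}\exp(-c(d(x,y)/t)^{2m/(2m-1)})$, then (H3) and (C) hold.
\end{itemize}
\end{Prop}

\begin{proof}
(i) By covering, (C) also holds for $\one_{\lambda B}e^{-L_r}$, with $N$ depending on $\eps$ and $\lambda$. By (H2), $\one_Be^{-L_r^*}$ is uniformly close to $(\one_{\lambda B}e^{-L_r}\one_B)^*$ when $\lambda$ is large.

(ii) Let $\|f\|_2\le1$, $0<\eps<1$, $t_0=2^{-1/2m}r$ and $h=e^{-L_{t_0}}f$. There is $t\in[t_0,(1+\eps)t_0]$ with $r\|g_t\|_2\lesssim\eps^{-1/2}$. By analyticity, $\|e^{-L_t}h-e^{-L_r}f\|_2\lesssim\eps$. Let $\mathbb E_k$ be the averaging operator over $\cQ_k$, where $\ell_k\approx\eps^{3/2}r$. Then \eqref{hk} gives $\|(I-\mathbb E_k)e^{-L_t}h\|_2\lesssim\ell_k\|g_t\|_2\lesssim\eps$. Hence $\|(I-\mathbb E_k)e^{-L_r}\|\lesssim\eps$, and $\one_B\mathbb E_k$ has rank $\lesssim\eps^{-3n/2}$.

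(iii) Integrating the kernel bound gives (H3). It also shows that the operators $\one_Be^{-L_r}$ have uniformly bounded Hilbert--Schmidt norms.
\end{proof}

Condition (C) is strictly weaker than (P). Indeed, $e^{\ii x_1}(-\Delta)e^{-\ii x_1}$ on $\R^n$ has Gaussian bounds. It violates the consequence $\lim_{r\to\infty}\|(I-\mathbb E_0)e^{-L_r}\|=0$ of the proof of (ii), as one sees from the functions $e^{\ii x_1}g(x/R)$ with $R\gg r$.

\section{Boundedness of non-integral operators}

\paragraph{Assumption}
Give $\cD=\cD(L)\cap\mathcal R(L)$ the norm $\|f\|_2+\|Lf\|_2+\|L^{-1}f\|_2$, and define $\cD_*$ in the same way from $L^*$. We consider continuous linear maps $T:\cD\to L^2_{\rm loc}(X)$ and $T^*:\cD_*\to L^2_{\rm loc}(X)$ such that $\av{Tf,g}=\av{f,T^*g}$ whenever $Tf,T^*g\in L^2(X)$. These conventions are implicit in \cite{FK}, where they are needed to insert a reproducing formula into $\av{Tf,g}$. We fix non-zero $\psi_1,\psi_2\in\Psi$ and put
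\[
A_t=T\psi_1(L_t),\qquad A_t'=T^*\psi_2(L_t^*).
\]
All functions $\psi_1,\psi_2$ allowed in the main theorem of \cite{FK} are admissible.

In Sections \ref{s:main}, \ref{s:second} and \ref{s:aux}, $L$ satisfies (H1)--(H3) and (C), and $\vartheta$ is non-increasing and satisfies \eqref{dini}.

\subsection{Main theorem}\label{s:main}

\begin{Theorem}\label{main}
If $\{A_t\}$ and $\{A_t'\}$ have decay $\vartheta$, then $T$ extends to a bounded operator on $L^2(X)$.
\end{Theorem}

The choice $\vartheta(\rho)=\rho^{n-2m\gamma}$ gives Theorem \ref{intro}. By Proposition \ref{C}, the theorem contains the main theorem of \cite{FK}. It also applies to every $L$ with (H1) and Gaussian upper bounds.

The proof reduces to a quadratic estimate for $\Theta_tP_tf$, where $\Theta_t=(A_t')^*$. The bound on $A_t$ provides a Carleson condition for $\Theta_tv$ whenever $v$ is a \emph{fixed} smooth function. We therefore approximate $P_tf$, on trees of cubes, by combinations of fixed smooth functions.

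Smoothness at the scale of a cube is measured by the norm
\[
\|v\|_Q=[v]_Q+[L_{\ell(Q)}^Mv]_Q,\qquad v\in\cD(L^M).
\]
Given $f\in L^2(X)$, we put $u_Q=P_{\ell(Q)}f$. The next two lemmata are proved in Section \ref{s:aux}.

\begin{Lemma}\label{norms}
\begin{itemize}
\item[(N1)] There is $A\ge1$ such that $\int\sup_{Q\subseteq S}\|v\|_Q^q\one_Q\,d\mu\le A^q\mu(S)\|v\|_S^q$ for all $S$ and $v$.
\item[(N2)] For each $\theta>0$ there are integers $r,J$ with the following property. If $S=Q^{(r)}$ and $\|v_1\|_S,\dots,\|v_J\|_S\le1$, then $\|v_j-v_l\|_Q<\theta$ for some $j\ne l$.
\item[(N3)] There are numbers $a_Q\ge0$ with $\sum_Qa_Q\lesssim\|f\|_2^2$ such that, for every tree $\cS$ with top $S$,
\[
\int\sup_{Q\in\cS}\|u_Q-u_S\|_Q^2\one_Q\,d\mu\le\sum_{Q\in\cS}a_Q .
\]
\end{itemize}
\end{Lemma}

\begin{Lemma}\label{besov}
Let $S$ be a cube and $s=\ell(S)$. Let $0\le\chi_S\le1$ be $\frac2s$-Lipschitz, equal to $1$ on $B(z_S,\frac32s)$ and to $0$ outside $B_S$. Then
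\[
\int_0^\infty\|Z_\tau(\chi_Sv)\|_2\frac{d\tau}\tau\lesssim\mu(S)^{1/2}\|v\|_S .
\]
\end{Lemma}

The following decomposition replaces the principal part approximation. Its proof uses only (N1)--(N3).

\begin{Prop}\label{struct}
There are constants $J$ and $b$ with the following property. Let $\cT$ be a tree with top $S_0$, and let $E=\mu(S_0)\|u_{S_0}\|_{S_0}^2+\sum_{Q\in\cT}a_Q$. Then there is a family $\fF$ of trees, made up of $J$ partitions of $\cT$, together with vectors $e_\cS\in\cD(L^M)$ and numbers $c_\cS(Q)$, for $Q\in\cS\in\fF$, such that $\|e_\cS\|_Q\le b$ for $Q\in\cS$ and
\begin{gather}
\sum_{\cS\in\fF}\|c_\cS^*\|_2^2\lesssim E,\qquad\text{where }c_\cS^*=\sup_{Q\in\cS}|c_\cS(Q)|\one_Q,\label{st1}\\
\sum_{Q:\ Q,Q^{(i)}\in\cT}\mu(Q)\Big\|u_{Q^{(i)}}-\sum_{\cS\ni Q,Q^{(i)}}c_\cS(Q)e_\cS\Big\|_{Q^{(i)}}^2\lesssim(1+i)E,\qquad i\ge0.\label{st2}
\end{gather}
\end{Prop}

\begin{proof}
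Choose $b\ge1$ with $A^qb^{2-q}\le\frac1{16}$. Take $r,J$ from (N2) with $\theta=\frac1{4b}$. We write $\dist_Q$ for distances in the norm $\|\cdot\|_Q$.

\emph{Step 1: the stopping times.}
Starting from $\fF_0=\{\cT\}$, we construct successively finer partitions $\fF_1,\dots,\fF_J$ of $\cT$ into trees, with one vector attached to each tree. Let $e_j(Q)$ be the vector of the tree in $\fF_j$ that contains $Q$. Put
\[
V_j(Q)=\operatorname{span}\{e_1(Q),\dots,e_j(Q)\},\qquad V_0(Q)=\{0\},\qquad d_j(Q)=\dist_Q(u_Q,V_j(Q)).
\]
For $1\le j\le J$ we shall arrange that $u_R\in V_j(R)$ whenever $R$ is the top of a tree in $\fF_j$, and that
\begin{gather}
\|e_j(Q)\|_Q\le b,\qquad\dist_Q(e_j(Q),V_{j-1}(Q))\ge\tfrac14,\label{frame}\\
\sum_{\cS\in\fF_j}\int\sup_{Q\in\cS}d_{j-1}(Q)^2\one_Q\,d\mu\lesssim E.\label{layer}
\end{gather}

Let $\cS\in\fF_{j-1}$ have top $S$. The space $V=V_{j-1}(Q)$ is the same for all $Q\in\cS$. Given $R\in\cS$, put $\lambda_R=d_{j-1}(R)$ and choose $e$ with
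\[
u_R-\lambda_Re\in V,\qquad\|e\|_R=\dist_R(e,V)=1 .
\]
This is possible because $V$ has finite dimension. If $\lambda_R=0$, any $e$ with the second property will do.

Let $\cS_R\subseteq\cS$ be the largest tree with top $R$ on which $\|e\|_Q\le b$ and $\dist_Q(e,V)\ge\frac14$, and attach $e$ to it. The \emph{successors} of $R$ are the cubes of $\cS\setminus\cS_R$ whose parent lies in $\cS_R$. Starting with $R=S$ and repeating the construction at all successors, we obtain a partition of $\cS$. These trees form $\fF_j$, and \eqref{frame} holds.

The successors $R'$ of $R$ are disjoint. Each violates one of the two conditions, so $\dist_{R'}(e,V)^2\le\frac1{16}+b^{2-q}\|e\|_{R'}^q$. By (N1),
\[
\sum_{R'}\dist_{R'}(e,V)^2\mu(R')\le\tfrac18\mu(R).
\]
Since $\lambda_{R'}\le\lambda_R\dist_{R'}(e,V)+\|u_{R'}-u_R\|_{R'}$, (N3) gives
\[
\sum_{R'}\lambda_{R'}^2\mu(R')\le\tfrac14\lambda_R^2\mu(R)+2\sum_{Q\in\cS_R\cup\{R'\}}a_Q .
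\]
We sum over all tops $R$ in $\cS$ and absorb the first term on the right. The result is
\[
\sum_R\lambda_R^2\mu(R)\lesssim\lambda_S^2\mu(S)+\sum_{Q\in\cS}a_Q .
\]
Here $\lambda_S=\|u_{S_0}\|_{S_0}$ if $j=1$, and $\lambda_S=0$ if $j>1$. On $\cS_R$ we have $d_{j-1}(Q)\le b\lambda_R+\|u_Q-u_R\|_Q$. Another application of (N3) yields \eqref{layer}.

\emph{Step 2: the remainder.}
Let $Q$ belong to a tree of $\fF_J$ with top $S$. By \eqref{frame}, the $J$ vectors $e_j(Q)/b$ lie in the unit ball of $\|\cdot\|_S$ and have mutual distances at least $\theta$ in $\|\cdot\|_Q$. So (N2) shows $S\ne Q^{(r)}$, and every tree of $\fF_J$ has at most $r$ generations. Since $u_S\in V_J(S)$, (N3) gives
\begin{equation}\label{rem}
\sum_{Q\in\cT}d_J(Q)^2\mu(Q)\le r\sum_{Q\in\cT}a_Q .
\end{equation}

\emph{Step 3: the coefficients.}
Let $\fF$ be the disjoint union of $\fF_1,\dots,\fF_J$. Define $c_\cS(Q)$ by taking a best approximation from $V_J(Q)$:
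\[
u_Q=\sum_{\cS\ni Q}c_\cS(Q)e_\cS+\eta_Q,\qquad\|\eta_Q\|_Q=d_J(Q).
\]
Removing one vector at a time, starting with the last, we deduce from \eqref{frame} that
\begin{equation}\label{cond}
\sum_{l=j}^J|c_l|\lesssim\dist_Q\Big(\sum_{l=1}^Jc_le_l(Q),V_{j-1}(Q)\Big)
\end{equation}
for arbitrary scalars $c_l$. Hence $|c_\cS(Q)|\lesssim d_{j-1}(Q)$ for $\cS\in\fF_j$, and \eqref{st1} follows from \eqref{layer}.

\emph{Step 4: proof of \eqref{st2}.}
Write $Q'=Q^{(i)}$ and
\[
\xi=\eta_Q+\sum_{\cS\ni Q,\ \cS\not\ni Q'}c_\cS(Q)e_\cS,\qquad
\xi'=\eta_{Q'}+\sum_{\cS\ni Q',\ \cS\not\ni Q}c_\cS(Q')e_\cS .
\]
The vector in \eqref{st2} equals $\xi'+w$, where
\[
w=\sum_{\cS\ni Q,Q'}(c_\cS(Q')-c_\cS(Q))e_\cS=u_{Q'}-u_Q+\xi-\xi' .
\]
By \eqref{cond} with $j=1$ and by \eqref{frame}, $\|w\|_{Q'}\lesssim\|w\|_Q$. It thus suffices to bound the sums, with weights $\mu(Q)$, of
\[
\|u_Q-u_{Q'}\|_Q^2,\qquad\|\xi\|_Q^2,\qquad\|\xi'\|_{Q'}^2+\|\xi'\|_Q^2 .
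\]
For the first, apply (N3) to the tree of descendants of $Q'$ within $i$ generations. Each cube lies in at most $i+1$ such trees. The terms $\eta_Q$ and $\eta_{Q'}$ contribute $\lesssim E$ by \eqref{rem} and (N1).

If $Q\in\cS$ and $Q'\notin\cS$, then $Q$ lies in the top $i$ generations of $\cS$. These cubes contribute at most $ib^2\|c_\cS^*\|_2^2$.

If $Q'\in\cS$ and $Q\notin\cS$, let $R$ be the first cube outside $\cS$ on the way from $Q'$ to $Q$. Its parent lies in $\cS$, so $\|e_\cS\|_R\lesssim b$ by (N1) and doubling. For fixed $Q'$ and $R$, (N1) gives
\[
\sum_{Q\subseteq R,\ Q^{(i)}=Q'}\big(\|e_\cS\|_{Q'}^2+\|e_\cS\|_Q^2\big)\mu(Q)\lesssim\mu(R).
\]
The cubes $R$ are disjoint, each arises from at most $i$ cubes $Q'$, and $|c_\cS(Q')|\le c_\cS^*$ on $R$. The contribution is again $\lesssim i\|c_\cS^*\|_2^2$. Now \eqref{st1} completes the proof.
\end{proof}

\begin{Prop}\label{square}
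Let $\{\Theta_t\}$ be a measurable family with decay $\vartheta$ such that
\begin{equation}\label{B}
\Big(\int_0^\infty\|\Theta_tw\|_2^2\frac{dt}t\Big)^{1/2}\lesssim\int_0^\infty\|Z_\tau w\|_2\frac{d\tau}\tau,\qquad w\in L^2(X).
\end{equation}
Then $\int_0^\infty\|\Theta_te^{-L_t}f\|_2^2\frac{dt}t\lesssim\|f\|_2^2$ for all $f\in L^2(X)$.
\end{Prop}

\begin{proof}
Put $y_Q(w)=\big(\int_{\delta\ell(Q)}^{\ell(Q)}\|\Theta_tw\|_{L^2(Q)}^2\frac{dt}t\big)^{1/2}$. The functions $e^{-\lambda z}-\phi(z)$, $\delta^{2m}\le\lambda\le1$, lie uniformly in $\Psi$. By \eqref{quad} and the uniform boundedness of $\Theta_t$, it suffices to show $\sum_Qy_Q(u_Q)^2\lesssim\|f\|_2^2$.

Let $w$ be supported in $B_{Q^{(i)}}$. If $i\ge1$, assume also that its support has distance at least $\frac12\ell(Q^{(i-1)})$ from $Q$. Cover $B_{Q^{(i)}}$ by $\lesssim\delta^{-in}$ balls of radius $t\approx\ell(Q)$. The decay of $\Theta_t$, the Cauchy--Schwarz inequality and $\mu(B_{Q^{(i)}})\lesssim\delta^{-in}\mu(Q)$ give
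\begin{equation}\label{ann}
y_Q(w)\lesssim\vartheta_i\,\mu(Q)^{1/2}\av w_{B_{Q^{(i)}}},\qquad\vartheta_i=\vartheta(\max(1,c\delta^{-i})).
\end{equation}
By \eqref{dini}, $\sum_i\sqrt{1+i}\,\vartheta_i<\infty$. In particular \eqref{ann} applies to functions supported in
\[
C_{Q,0}=B_Q\qquad\text{or}\qquad C_{Q,i}=B_{Q^{(i)}}\setminus B_{Q^{(i-1)}},\quad i\ge1 .
\]

For a cube $R$, split $\one_{B_R}v=\chi_Rv+(\one_{B_R}-\chi_R)v$. Apply \eqref{B} and Lemma \ref{besov} to the first part, and \eqref{ann} to the second. We obtain
\begin{equation}\label{test}
\sum_{Q\subseteq R}y_Q(\one_{B_R}v)^2\lesssim\mu(R)\|v\|_R^2 .
\end{equation}

Now restrict the sum over $Q$ to generations $k_0\le k\le k_1$. Apply Proposition \ref{struct} to each tree $\cT$ formed by these cubes below some $S_0\in\cQ_{k_0}$. By \eqref{br} and (N3), the quantities $E$ add up to $\lesssim\|f\|_2^2$. Writing $B_\cS=B_S$ for a tree with top $S$, we have
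\begin{equation}\label{split}
u_Q=\sum_{\cS\ni Q}c_\cS(Q)\one_{B_\cS}e_\cS+\sum_{i\ge0}\one_{C_{Q,i}}w_{Q,i},
\qquad
w_{Q,i}=u_Q-\sum_{\cS\ni Q,Q^{(i)}}c_\cS(Q)e_\cS .
\end{equation}

Consider the first sum. If $Q,R\in\cS$ and $R=Q^{(j)}$, then \eqref{ann} and the bound on $e_\cS$ give
\[
y_Q(\one_{B_\cS}e_\cS)\le y_Q(\one_{B_R}e_\cS)+C\mu(Q)^{1/2}\sum_{i>j}\vartheta_i .
\]
By Minkowski's inequality, $\sum_j(\sum_{i>j}\vartheta_i)^2\le(\sum_i\sqrt i\,\vartheta_i)^2$. Together with \eqref{test}, this shows that $\alpha_Q=y_Q(\one_{B_\cS}e_\cS)^2$ satisfies the hypothesis of \eqref{carl} on $\cS$. So the first sum contributes $\lesssim\sum_\cS\|c_\cS^*\|_2^2\lesssim\|f\|_2^2$.

For the second sum, by \eqref{ann} and Minkowski's inequality it is enough to prove
\begin{equation}\label{sqrti}
\sum_Q\mu(Q)\av{w_{Q,i}}_{B_{Q^{(i)}}}^2\lesssim(1+i)\|f\|_2^2 .
\end{equation}
In the generations $k<k_0+i$ we have $w_{Q,i}=u_Q$, and each generation contributes $\lesssim\|f\|_2^2$. In the others, $w_{Q,i}$ is the vector in \eqref{st2} plus $u_Q-u_{Q^{(i)}}$. By \eqref{quad}, the latter contributes at most a constant times
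\[
\sum_k\Big\|\sum_{k-i<j\le k}W_j\zeta(L_{\ell_j})f\Big\|_2^2\lesssim i\sum_j\|\zeta(L_{\ell_j})f\|_2^2\lesssim i\|f\|_2^2 .
\]
This proves \eqref{sqrti}. All bounds are independent of $k_0$ and $k_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For $j=1,2$ let $\tilde\psi_j(z)=c_j\overline{\psi_j(\bar z)}z^Me^{-z}$, normalized by $\int_0^\infty(\psi_j\tilde\psi_j)(s^{2m})\frac{ds}s=1$. The operators $A_t$ and $A_t'$ are uniformly bounded on $L^2(X)$. For $f\in\cD$ the reproducing formula converges in $\cD$, and $\int_0^\infty\|\tilde\psi_1(L_s)f\|_2\frac{ds}s<\infty$. Hence
\[
Tf=\int_0^\infty A_s\tilde\psi_1(L_s)f\,\frac{ds}s\in L^2(X),
\]
and likewise for $T^*$.

Put $\Theta_t=(A_t')^*$. The adjoint relation gives $\Theta_t\psi_1(L_s)=\psi_2(L_t^*)^*A_s$. By \eqref{quad},
\begin{equation}\label{single}
\sup_{s>0}\int_0^\infty\|\Theta_t\psi_1(L_s)h\|_2^2\frac{dt}t\lesssim\|h\|_2^2 .
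\end{equation}
Since $\|\tilde\psi_1(L_s)w\|_2\lesssim\|Z_sw\|_2$, the reproducing formula for $w$ and Minkowski's inequality yield \eqref{B}. Thus Proposition \ref{square} applies to $\Theta_t$.

For $f\in\cD$ and $g\in\cD_*$ we have the absolutely convergent integral
\[
\av{Tf,g}=\int_0^\infty\!\!\int_0^\infty\av{\Theta_t(\psi_1\tilde\psi_1)(L_s)f,\tilde\psi_2(L_t^*)g}\frac{ds}s\frac{dt}t .
\]
The part $s>t$ equals $\int_0^\infty\av{\Theta_t\Phi(L_t)f,\tilde\psi_2(L_t^*)g}\frac{dt}t$, where $\Phi(z)=\int_1^\infty(\psi_1\tilde\psi_1)(s^{2m}z)\frac{ds}s$. As $\Phi(z)-e^{-z}\in\Psi$, Proposition \ref{square} and \eqref{quad} bound this by $C\|f\|_2\|g\|_2$. The part $s<t$ is treated in the same way, with $(T,L,\psi_1,f)$ and $(T^*,L^*,\psi_2,g)$ interchanged. This is allowed by Proposition \ref{C}(i).
\end{proof}

\subsection{Consequences and a second version}\label{s:second}

It is shown in \cite[Section 4.4]{FK} that an $L^2$-bounded operator satisfying \eqref{od} with $\gamma>\frac n{2m}$ acts on the Hardy and $BMO$ spaces of $L$. The assumption of $L^2$ boundedness can now be dropped.

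\begin{Cor}
Let $T$ satisfy \eqref{od} with $\gamma>\frac n{2m}$ and with $\psi_1,\psi_2$ as in \cite{FK}. Then $T:H^p_L(X)\to L^p(X)$ is bounded for $1\le p\le2$. Moreover, $T(1)\in BMO_L(X)$ and $T^*(1)\in BMO_{L^*}(X)$.
\end{Cor}

Following \cite{Ber} and \cite[Section 4.5]{FK}, one may also impose decay only after smoothing on both sides. A testing condition is then needed. The following one requires neither a Poincar\'e inequality nor conservation of constants.

\begin{Theorem}
Suppose that $A_t$ and $A_t'$ are bounded on $L^2(X)$ for each $t$, and that $\{e^{-L_t}A_t\}$ and $\{e^{-L_t^*}A_t'\}$ have decay $\vartheta$. Then $T$ is bounded on $L^2(X)$ if and only if $\sup_t(\|A_t\|+\|A_t'\|)<\infty$.
\end{Theorem}

\begin{proof}
Necessity is clear. Conversely, \eqref{single} holds as before. Since
\[
\|e^{-L_t}\psi_1(L_s)\|\lesssim(s/t)^{2m},\qquad\|(I-e^{-L_t})\psi_1(L_s)\|\lesssim(t/s)^{2m},
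\]
it also holds for $\Theta_te^{-L_t}$, which has decay $\vartheta$. Apply Proposition \ref{square} to this family, and finish as above using $\Phi(z)-e^{-2z}\in\Psi$.
\end{proof}

\subsection{Optimality of the decay}

In both examples below $m=1$, and $\psi_1=\psi_2=\psi$ with $\psi(z)=z^\kappa e^{-z}$ and $\kappa$ a large integer. With the definition in \cite[Section 4.1]{FK}, $T^*(1)=0$ holds if $T\psi(L)h$ is integrable with integral zero for all $h\in L^2$ of bounded support. The same applies to $T(1)$, with $T^*$ in place of $T$.

\begin{Theorem}\label{sharp}
Let $L=-\Delta$ on $\R^n$. Let $\vartheta$ be non-increasing with $\vartheta(2\rho)\ge c\vartheta(\rho)$, and suppose that \eqref{dini} fails. Then there is an operator $T=T^*$ with $T(1)=0$ such that $\{T\psi(L_t)\}$ has decay $\vartheta$, but $T$ is unbounded on $L^2(\R^n)$.
\end{Theorem}

\begin{proof}
Let $K$ run through $1,2,4,\dots$, and put $\beta_K=\min(\vartheta(4^{2K}),K^{-3/2})$. Then $\sum_KK\beta_K<\infty$, whereas $\sum_KK^{3/2}\beta_K=\infty$ by condensation. For $j\ge0$ consider the Riesz product of Salem--Zygmund type
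\[
G_{j,K}(x)=\prod_{l=j+K+1}^{j+2K}\big(1+\ii K^{-1/2}\cos(4^lx_1)\big)-1=\sum_{l=j+K+1}^{j+2K}g_l(x),
\]
where $g_l$ is the difference of two consecutive partial products. We have $|G_{j,K}|\lesssim1$ and $|g_l|\lesssim K^{-1/2}$, and $g_l$ has spectrum in $\frac23 4^l\le|\xi|\le\frac43 4^l$.

Let $\Phi_j$ be the Fourier multiplier with symbol $\varphi(4^{-j}\xi)$, where $\varphi\in C_c^\infty(B(0,1))$, $0\le\varphi\le1$, and $\varphi=1$ on $B(0,\frac12)$. Define
\[
Tf=\sum_{j\ge0}\sum_K\beta_K\sqrt K\,G_{j,K}\,\Phi_j(\overline{G_{j,K}}f).
\]
The function $\Phi_j(\bar g_lf)$ depends only on the part $f_l$ of $f$ with spectrum in $\frac124^l\le|\xi|\le2\cdot4^l$. For each $K$, an index $l$ occurs for at most $K$ values of $j$. Hence the series converges absolutely, with $\|Tf\|_2\lesssim\sum_l\|f_l\|_2\lesssim\|f\|_\cD$.

\emph{Decay.}
Put $\eps_l=\min(4^lt,(4^lt)^{-1})^{2\kappa}$ and $z=x-y$. Localizing $\psi(L_t)$ smoothly to $|\xi|\approx4^l$, we see that the kernel of $\Phi_j\bar g_l\psi(L_t)$ is $\lesssim K^{-1/2}\eps_l4^{jn}(1+4^j|z|)^{-N}$ for every $N$. The difference $i=l-j$ determines $K$, and $\beta_K\le\vartheta(4^i)$. So the kernel of $T\psi(L_t)$ is bounded by a constant times
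\[
\sum_l\eps_l\sum_{i\ge2}\vartheta(4^i)4^{(l-i)n}(1+4^{l-i}|z|)^{-N}.
\]
There is $a$ with $\vartheta(\rho')\lesssim(\rho/\rho')^a\vartheta(\rho)$ for $\rho'\le\rho$. Take $N>n+a$ and $2\kappa>n+a$. Splitting the inner sum at $4^i=1+4^l|z|$ bounds it by $C4^{ln}(1+4^l|z|)^{-n}\vartheta(1+4^l|z|)$. The sum over $l$ is then $\lesssim t^{-n}(1+|z|/t)^{-n}\vartheta(1+|z|/t)$, which gives decay $\vartheta$.

The same kernel bounds and $\sum K\beta_K<\infty$ show that the series for $T\psi(L)h$ converges in $L^1$ if $h\in L^1$. Each term has spectrum away from the origin. Thus $T(1)=0$.

\emph{Unboundedness.}
Let $f=g\sum_{l=1}^N\cos(4^lx_1)$, with $0\ne\hat g\in C_c^\infty(B(0,\frac12))$. Then $f\in\cD$ and $\|f\|_2^2=\frac N2\|g\|_2^2$. If $j+2K\le N$, the trigonometric polynomial $\overline{G_{j,K}}\sum_l\cos(4^lx_1)$ has constant term $-\frac\ii2\sqrt K$. Its other frequencies have modulus at least $4^{j+1}$. Hence $\Phi_j(\overline{G_{j,K}}f)=-\frac\ii2\sqrt K\,g$. Since $\av{\Phi_jh,h}\ge\|\Phi_jh\|_2^2$ for all $h$,
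\[
\av{Tf,f}\ge\tfrac14\|f\|_2^2\sum_{K\le N/4}K^{3/2}\beta_K .
\]
The last sum tends to infinity with $N$.
\end{proof}

Taking $\vartheta\equiv1$ shows that Theorem \ref{intro} fails for $\gamma=\frac n{2m}$.

\subsection{Failure without local compactness}

The next example realizes an infinite-dimensional Carleson embedding inside a scalar $L^2$ space. The use of the Hilbert matrix comes from Nazarov, Pisier, Treil and Volberg \cite{NPTV}. The space is a variant of Laakso's construction \cite{Laa}.

\begin{Theorem}\label{counter}
There are a space $X$ of homogeneous type, a self-adjoint $L$ satisfying (H1)--(H3) and $e^{-tL}1=1$, and an operator $T$ with the following properties. For every $\gamma$, estimate \eqref{od} holds when $\kappa$ is large, and $T(1)=T^*(1)=0$. However, $T$ is unbounded on $L^2(X)$.
\end{Theorem}

\begin{proof}
\emph{Step 1: the space.}
Let $Y=\{-1,1\}^{\mathbb N}$ carry the uniform product measure. Put $\varrho(y,y')=2^{-j}$ if $y,y'$ first differ at the index $j\ge1$. Let $\mathsf s_j$ change the sign of $y_j$, and let $\mathsf t_j$ change the signs of all $y_k$ with $k>j$. Put $\Lambda_j=2^{-j}(2\mathbb Z+1)$.

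On $\R\times Y$, let $d$ be the infimum of the costs of finite chains with two kinds of steps. A move from $(x,y)$ to $(x',y')$ costs $|x-x'|+\varrho(y,y')$. A jump from $(x,y)$ to $(x,\mathsf s_jy)$ or $(x,\mathsf t_jy)$ is free if $x\in\Lambda_j$. Then $|x-x'|\le d\le|x-x'|+1$. Distinct points at distance zero lie over $\bigcup_j\Lambda_j$, which is a null set. Let $X$ be the metric quotient, with the product measure $\mu$.

Let $2^{-k-1}<r\le2^{-k}$, $k\ge1$. A chain of cost less than $r$ from $(x,y)$ stays over $(x-r,x+r)$. This interval contains at most one point of $\bigcup_{j<k}\Lambda_j$. Hence the first $k-1$ coordinates of the endpoint take at most four values, and the ball of radius $r$ has measure $\lesssim r^2$. The remaining bounds are immediate, so all balls of radius $r$ have measure $\approx r\min(r,1)$. Thus $\mu$ is doubling with $n=2$.

\emph{Step 2: the operator $L$.}
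Let $L$ be associated with the closed, densely defined form $\int|\partial_xu|^2d\mu$ on
\[
\{u\in H^1(\R;L^2(Y)):\ (I-\mathsf s_j)(I-\mathsf t_j)u(x,\cdot)=0\text{ for all }x\in\Lambda_j,\ j\ge1\}.
\]
Expand $u=\sum_Fu_F(x)\prod_{k\in F}y_k$ over finite sets $F$. The constraints say that $u_F$ vanishes on $\Lambda_j$ whenever $j\in F$ and $|F\cap(j,\infty)|$ is odd. In particular, $L$ acts as $-\partial_x^2$ on the components with $|F|\le1$, and $e^{-tL}1=1$. Clearly $L$ is non-negative and injective, so (H1) holds.

A bounded $1$-Lipschitz function $\chi$ on $X$ satisfies $|\partial_x\chi|\le1$, and it is invariant under $\mathsf s_j,\mathsf t_j$ over $\Lambda_j$. Multiplication by $e^{\lambda\chi}$ therefore preserves the form domain. Davies' perturbation argument gives $\|e^{\lambda\chi}e^{-tL}e^{-\lambda\chi}\|\le e^{\lambda^2t}$, and hence (H2).

For (H3), let $\Pi_j$ be the projection onto the components with $|F\cap[j,\infty)|\le1$. Let $u=e^{-r^2L}f$ with $\|f\|_2=1$, so that $\|\partial_xu\|_2\le1/r$. Write $u=\sum_{j\ge0}u_j$, with $u_0=\Pi_1u$ and $u_j=(\Pi_{j+1}-\Pi_j)u$. For $j\ge1$ the function $u_j$ vanishes over $\Lambda_j$, so $\|u_j\|_2\lesssim\min(1,2^{-j}/r)$.

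Once $y_1,\dots,y_j$ are fixed, $u_j$ is affine in the other coordinates. Khintchine's inequality on each of these $2^j$ cylinders gives $\|u_j(x,\cdot)\|_{L^4(Y)}\lesssim2^{j/4}\|u_j(x,\cdot)\|_{L^2(Y)}$. By the one-dimensional Gagliardo--Nirenberg inequality,
\[
\|u\|_4\lesssim\sum_{j\ge0}2^{j/4}\|u_j\|_2^{3/4}\|\partial_xu\|_2^{1/4}\lesssim(r\min(r,1))^{-1/4}.
\]
This is (H3) with $q_0=4$.

\emph{Step 3: the operator $T$.}
Identify the functions $\sum_{k\geq 1}f_k(x)y_k$ with $L^2(\R;\ell^2)$. This subspace reduces $L$, and we let $T$ vanish on its complement. Put $\lambda_k=4^{-k}$ and $D=-\ii\partial_x$. Take $\varphi\in C_c^\infty(-\frac12,\frac12)$ with $\varphi=1$ on $[-\frac13,\frac13]$, and set
\[
T=\sum_{l\ge1}T_l,\qquad
T_lf=y_l\sum_{k>l}\frac{e^{\ii(\lambda_l-\lambda_k)x}}{k-l}\,\varphi(D/\lambda_l)f_k .
\]
Let $\ad$ denote the commutator with $x$. For each $N\ge0$ we have $\|\ad^NT_l\|\lesssim\lambda_l^{-N}$.

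Let $j\in\mathbb Z$, and let $\nu$ be a smooth function supported in $\lambda_j/4\le|\xi|\le4\lambda_j$, with $|\nu^{(a)}|\le\lambda_j^{-a}$ for $a\le N$. We claim that
\begin{equation}\label{ad}
\|\ad^N(\nu(D)T)\|+\|\ad^N(T\nu(D))\|\lesssim\lambda_j^{-N},
\end{equation}
and that both operators vanish if $j<0$.

Since $T_lf$ has spectrum in $[\lambda_l/4,3\lambda_l/2]$, only the terms $|l-j|\le2$ occur in $\nu(D)T$. In $T\nu(D)$, the terms $l>j$ vanish, and the terms $l=j-1,j$ satisfy the bound. The other terms add up to $\mathcal A\nu(D)$, where $\mathcal A$ is multiplication by the matrix
\[
\big(e^{\ii(\lambda_l-\lambda_k)x}/(k-l)\big)_{1\le l\le j-2,\ k>l}.
\]
As $\mathcal A$ commutes with $x$, it suffices to bound it on functions $h$ with spectrum in $[-4\lambda_j,4\lambda_j]$. The columns $k\ge j-1$ form a matrix of norm at most $\pi$, by Hilbert's inequality. For $k\le j-2$ the functions $e^{-\ii\lambda_kx}h_k$ have disjoint spectra. These columns therefore contribute at most $\sum_k\sum_{l<k}(k-l)^{-2}\|h_k\|_2^2\lesssim\|h\|_2^2$ to the squared norm. This proves \eqref{ad}.

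A smooth partition of unity in frequency, together with \eqref{ad} for $N=0$, shows that $T$ and $T^*$ map $\cD$ continuously into $L^2$. Let $U_t$ be $T\psi(L_t)$ or $\psi(L_t)T$, and let $2\kappa>N$. The $j$-th piece of $\psi(t^2\xi^2)$ is $C\min(\lambda_jt,(\lambda_jt)^{-1})^{2\kappa}$ times a function $\nu$ as above. Summing over $j\ge0$ gives
\[
\|U_t\|\lesssim\min(1,t)^N,\qquad\|\ad^NU_t\|\lesssim t^N .
\]
For $x>x'$ we have $(x-x')^{-N}=c\int_0^\infty s^{N-1}e^{-sx}e^{sx'}ds$. Hence $\|\one_IU_t\one_{I'}\|\lesssim(t/\dist(I,I'))^N$ for intervals $I,I'$. Since $d\le|x-x'|+1$, these bounds give \eqref{od} with $2\gamma=N$.

For $N>2$ and $h\in L^2$ of bounded support, $T\psi(L)h$ and $T^*\psi(L)h$ are therefore integrable. They have mean zero in $y$, so $T(1)=T^*(1)=0$.

Finally, let $f=g(x)\sum_{k\le K}e^{\ii\lambda_kx}y_k$, where $\hat g\neq 0$ is supported in $[-\lambda_K/4,\lambda_K/4]$. Then $f\in\cD$, and
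\[
T_lf=y_le^{\ii\lambda_lx}g\sum_{l<k\le K}\frac1{k-l}.
\]
Hence $\|Tf\|_2\gtrsim\log K\,\|f\|_2$.
\end{proof}

\section{Proofs of auxiliary results}\label{s:aux}

We begin with two estimates. Let $S$ be a cube and $t\le s=\ell(S)$. We have $Z_tv=(t/s)^{2mM}e^{-L_t}L_s^Mv$. Cover $2B_S$ by balls of radius $t$ and use \eqref{pq}, \eqref{br} and $2mM\ge\frac n2+1$. This bounds $\av{Z_tv}_{q,2B_S}$ by $C(t/s)\|v\|_S$. Integrating in $t$, and applying \eqref{pq} to $P_s$, we get
\begin{equation}\label{smooth}
\av{Z_tv}_{q,2B_S}+\av{v-P_tv}_{q,2B_S}\lesssim\frac ts\|v\|_S,\qquad\av v_{q,2B_S}\lesssim\|v\|_S .
\end{equation}
Next, $[\one_{X\setminus2B_S}v]_{x,t}\lesssim(t/s)[v]_S$ for $x\in B_S$. So for $S_t$ as in \eqref{pq},
\begin{equation}\label{far}
\av{S_t(\one_{X\setminus2B_S}v)}_{B_S}\lesssim\frac ts\|v\|_S .
\end{equation}

\begin{proof}[Proof of Lemma \ref{norms}]
Let $Q\subseteq S$, $t=\ell(Q)$ and $s=\ell(S)$. By \eqref{br},
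\begin{equation}\label{LY}
[L_t^Mv]_Q\lesssim\frac ts[L_s^Mv]_S,\qquad
\|v\|_Q\lesssim\sup_{t\le\rho\le s}\av v_{B(z_Q,\rho)}+\frac ts\|v\|_S .
\end{equation}

\emph{(N1).}
The supremum in \eqref{LY} is $\lesssim\inf_Q\cM_2(\one_{B_S}v)$. Since $\cM_2$ is bounded on $L^q$, (N1) follows from \eqref{smooth}.

\emph{(N2).}
If $S=Q^{(r)}$, then \eqref{LY} gives
\[
\|v\|_Q\le C\delta^{-rn/2}\av v_{B_S}+C\delta^r\|v\|_S .
\]
Fix $r$ with $2C\delta^r<\theta/2$. It remains to show that the unit ball of $\|\cdot\|_S$ is totally bounded for $\av\cdot_{B_S}$, with covering numbers independent of $S$.

Let $\|v\|_S\le1$ and $\tau=\eps s$. By \eqref{smooth} and \eqref{far}, $\av{v-P_\tau(\one_{2B_S}v)}_{B_S}\lesssim\eps$. Now $P_\tau$ is $e^{-L_\tau/2}$ times a uniformly bounded operator. By (C) and a covering of $B_S$, the operator $\one_{B_S}P_\tau$ is within $\eps$ of an operator whose rank is bounded in terms of $\eps$ only. So the unit ball lies within $C\eps$ of a bounded subset of a space of that dimension.

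\emph{(N3).}
Put $f_k=\zeta(L_{\ell_k})f$, so that $D_kf=W_kf_k$. For $Q\in\cQ_k$ set
\[
a_Q=\mu(Q)\big([f_k]_Q^2+[D_kf]_Q^2+[L_{\ell_k}^Mu_Q]_Q^2\big).
\]
Then $\sum a_Q\lesssim\|f\|_2^2$ by \eqref{br} and \eqref{quad}. We prove (N3) up to a constant, which can be absorbed into $a_Q$. Let $S\in\cQ_{k_0}$. Below, $j$ runs over the generations $j>k_0$ that occur in $\cS$.

Let $Q\in\cS\cap\cQ_k$ and $\rho\ge\ell_k$. Let $R$ be the smallest cube between $Q$ and $S$ with $\ell(R)\ge\rho$, or $R=S$ if there is none. Then $u_Q-u_R$ is a sum of terms $D_jf$ with $\ell_k\le\ell_j<\rho$, and
\[
\frac{\ell_k}\rho\av{D_jf}_{B(z_Q,\rho)}\lesssim\delta^{k-j}[D_jf]_{Q^{(k-j)}} .
\]
Together with the first part of \eqref{LY}, this gives
\[
\|u_Q-u_S\|_Q\lesssim\max_{Q\subseteq R\subseteq S}\Big(\av{u_R-u_S}_{B_R}+(a_R/\mu(R))^{1/2}\Big).
\]
It thus suffices to estimate $\sup_{R\in\cS}\av{u_R-u_S}_{B_R}\one_R$ in $L^2$.

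Let $\Omega_j$ be the union of $\cS\cap\cQ_j$, and let $U_j=\{y:\dist(y,\Omega_j)<\ell_j\}$. For $R\in\cS\cap\cQ_k$ we have
\[
u_R-u_S=F_k+\sum_{j\le k}w_j,\qquad F_k=\sum_{j\le k}W_j(\one_{U_j}f_j),\qquad w_j=W_j(\one_{X\setminus U_j}f_j).
\]

We first treat $F_k$. We have $\sum_j\|\one_{U_j}f_j\|_2^2\lesssim\sum_\cS a_Q$. By \eqref{quad}, $F=\sum_jW_j(\one_{U_j}f_j)$ satisfies $\|F\|_2^2\lesssim\sum_\cS a_Q$. The functional calculus gives
\[
\|F_k-e^{-L_{\ell_k}}F\|_2\lesssim\sum_j\delta^{|j-k|}\|\one_{U_j}f_j\|_2 ,
\]
so the squares of these norms add up to $\lesssim\sum_\cS a_Q$. By \eqref{pq},
\[
\av{F_k}_{B_R}\lesssim\inf_R\cM_pF+\av{F_k-e^{-L_{\ell_k}}F}_{B_R}.
\]
As $p<2$, this gives the required bound for $F_k$.

We turn to the terms $w_j$. For $Q\in\cS\cap\cQ_j$ put
\[
H_Q=\one_Q\cM_2(\one_{B_Q}w_j),\qquad\lambda_Q=1+\dist(z_Q,X\setminus U_j)/\ell_j .
\]
On $R$ we have $\av{\sum_{j\le k}w_j}_{B_R}\le\sum_QH_Q$. By \eqref{pq}, $\av{H_Q}_{q,Q}\lesssim\lambda_Q^{-2n}[f_j]_Q$. We claim that
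\begin{equation}\label{pack}
\sum_{Q\subseteq R}\lambda_Q^{-4n}\mu(Q)\lesssim\mu(R),\qquad R\in\cS,
\end{equation}
where $Q$ runs through $\cS\setminus\{S\}$. Granting this, \eqref{carl} gives for $g\ge0$
\begin{align*}
\int g\sum_QH_Q\,d\mu
&\lesssim\Big(\sum_Q\lambda_Q^{-4n}\mu(Q)\av g_{p,Q}^2\Big)^{1/2}\Big(\sum_\cS a_Q\Big)^{1/2}\\
&\lesssim\|\cM_pg\|_2\Big(\sum_\cS a_Q\Big)^{1/2},
\end{align*}
and (N3) follows.

To prove \eqref{pack}, consider the cubes with $2^i\le\lambda_Q<2^{i+1}$. Put
\[
E_j=\{y:\ \ell_j/2\le\dist(y,\Omega_j)\le2^{i+2}\ell_j\}.
\]
For such a cube $Q\in\cQ_j$ there is $y\notin U_j$ with $d(y,z_Q)<2^{i+1}\ell_j$. The ball $B(y,\ell_j/2)$ lies in $E_j\cap B(z_Q,2^{i+2}\ell_j)$. Hence
\[
\mu(Q)\lesssim2^{in}\mu\big(E_j\cap B(z_Q,2^{i+2}\ell_j)\big).
\]
Within one generation, the balls $B(z_Q,2^{i+2}\ell_j)$ overlap $\lesssim2^{in}$ times. They all lie in $B(z_R,2^{i+3}\ell(R))$. The sets $\Omega_j$ decrease, so $\dist(y,\Omega_j)/\ell_j$ at least doubles from one generation to the next. Each point therefore lies in at most $i+4$ of the sets $E_j$. The total measure of our cubes is thus $\lesssim2^{3in}(i+4)\mu(R)$. Summing over $i$ gives \eqref{pack}.
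\end{proof}

\begin{proof}[Proof of Lemma \ref{besov}]
\emph{Small scales.}
Let $\tau\le s$ and $\chi=\chi_S$. Subtracting $\chi(x)$ from $\chi$ and using \eqref{pq}, we obtain $\av{[Z_\tau,\chi]g}_{B(x,\tau)}\lesssim(\tau/s)[g]_{x,\tau}$. Hence $\|[Z_\tau,\chi]\|\lesssim\tau/s$ by \eqref{br}. Now
\[
Z_\tau(\chi v)=[Z_\tau,\chi](\one_{2B_S}v)+\chi Z_\tau v-\chi Z_\tau(\one_{X\setminus2B_S}v).
\]
By \eqref{smooth} and \eqref{far}, this has norm $\lesssim(\tau/s)\mu(S)^{1/2}\|v\|_S$.

\emph{Large scales.}
It remains to prove, for every ball $B=B(x,r)$, that
\begin{equation}\label{low}
\int_r^\infty\|Z_\tau\one_B\|\frac{d\tau}\tau\lesssim1 .
\end{equation}
By \eqref{pq} for $L^*$ and H\"older's inequality,
\[
\|Z_\tau\one_B\|\lesssim\big(V(x,r)/V(x,\tau)\big)^{1/2-1/q},\qquad\tau\ge r .
\]
Let $\rho$ be the least number $2^jr$, $j\ge0$, with $B(x,2\rho)=B(x,\rho)$. Put $\rho=\infty$ if there is none.

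If $t=2^jr<\rho$, there is $y\in B(x,2t)\setminus B(x,t)$. Then $B(y,t/2)\subseteq B(x,4t)\setminus B(x,t/2)$, and doubling gives $V(x,t/2)\le(1-c)V(x,4t)$. So $V(x,r)/V(x,\tau)$ decays like a power of $r/\tau$ for $\tau\le\rho$. This bounds the integral over $(r,\rho)$.

Suppose $\rho<\infty$. The ball $E=B(x,\rho)$ has positive distance from its complement. By (H2),
\[
\|[e^{-tL},\one_E]\|\lesssim k\,\|[e^{-tL/k},\one_E]\|\to0\qquad(k\to\infty).
\]
Thus $\one_E$ commutes with the semigroup. Put $Y_\tau=L_\tau e^{-L_\tau/4}\one_E$. By (C) there is an operator $F$ of bounded rank with $\|\one_Ee^{-L_\rho}-F\|\le\frac12$. Write
\[
Y_\tau=Y_\tau(I-e^{-L_\rho})+Y_\tau(\one_Ee^{-L_\rho}-F)+Y_\tau F .
\]
Absorbing the middle term, we get $\|Y_\tau\|\lesssim(\rho/\tau)^{2m}+\|Y_\tau F\|_{HS}$. By \eqref{quad},
\[
\int_0^\infty\|Y_\tau F\|_{HS}^2\frac{d\tau}\tau\lesssim\|F\|_{HS}^2\lesssim1 .
\]
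Finally, $B\subseteq E$ and $Z_\tau\one_E=L_\tau^{M-2}e^{-L_\tau/2}Y_\tau^2$, so $\|Z_\tau\one_B\|\lesssim\|Y_\tau\|^2$. This bounds the integral over $(\rho,\infty)$ and proves \eqref{low}.
\end{proof}

\end{document}
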